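\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\title{The Meissner bodies are local minimizers of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Bonnesen and Fenchel conjectured in 1934 that the two Meissner bodies have the least volume among convex bodies of constant width in $\R^3$. We prove this inequality, with its equality cases, for all bodies whose circumradius is maximal or sufficiently close to maximal. In particular, the Meissner bodies are strict local minimizers in the Hausdorff metric, up to congruence. The main step is a sharp surgery inequality. It also shows that, for every Reuleaux polyhedron, the smallest bodies of constant width containing its vertices are Meissner polyhedra. Finally, we raise the universal lower bound for the volume at width one from $0.41275$ to $0.415$. The conjectured value is $0.41986\ldots$.
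\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal W$ be the class of convex bodies of constant width one in $\R^3$. We write $V$, $S$ and $R$ for volume, surface area and circumradius. The Blaschke--Lebesgue problem asks for the minimum of $V$ on $\mathcal W$. Bonnesen and Fenchel \cite{BF} conjectured that it is attained by the two Meissner bodies, whose volume is
\[
V_M=\pi\Big(\frac23-\frac{\sqrt3}4\arccos\frac13\Big)=0.419860\ldots.
\]

Chakerian \cite{Ch} proved $V>0.3649$. In 2026 this was improved to $4\pi/33$ by Nishioka \cite{Ni}, to $0.41104$ by Hyra (see \cite{Ji}), and to $0.41275$ by Jiang \cite{Ji}. The minimum is known among bodies of revolution \cite{CCG} and among Meissner pyramids \cite{Bo}. Anciaux and Guilfoyle \cite{AG} found a necessary condition on the curvature of a minimizer.

The closest known competitors of the Meissner bodies contain a regular tetrahedron of edge one. They include the peabodies \cite{AMO} and the body of Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}, whose volume exceeds $V_M$ by less than $0.14\%$. Mercado-Flores and Rold\'an-Pensado \cite{MF} recently extended the latter construction to all Reuleaux polyhedra, as an alternative to Meissner's surgery. To our knowledge, it was open whether some other way of completing the regular tetrahedron beats Meissner's, and whether the Meissner bodies are even local minimizers. We settle both questions.

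For $X\subset\R^3$, let $\B(X)$ be the intersection of the closed unit balls centered at the points of $X$. Suppose that $K\in\mathcal W$ contains four distinct points $A_\pm,B_\pm$ such that all four distances $|A_\pm-B_\pm|$ equal one. Meissner's surgery can then be applied to $K$ in two ways (see Section~\ref{s:surgery}). The body $K^A\in\mathcal W$ has a sharp circular edge from $A_-$ to $A_+$ and a spindle surface from $B_-$ to $B_+$. In $K^B$ the roles are exchanged.

\begin{theorem}\label{t:surgery}
In this situation $V(K)\ge\min\{V(K^A),V(K^B)\}$. The inequality is strict unless $K=K^A$ or $K=K^B$.
\end{theorem}

A Reuleaux polyhedron is a standard ball polyhedron $\B(X)$ whose vertex set is $X$. Its circular edges come in dual pairs, and the endpoints of a dual pair form a quadruple as above. If $E$ is the union of one edge from each pair, then $\B(X\cup E)$ belongs to $\mathcal W$ and is called a Meissner polyhedron \cite{MR,Hy}. The regular tetrahedron gives the Meissner bodies.

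\begin{corollary}\label{c:poly}
Let $\B(X)$ be a Reuleaux polyhedron. Every body of least volume among those $K\in\mathcal W$ that contain $X$ is a Meissner polyhedron $\B(X\cup E)$. In particular, if $K\in\mathcal W$ contains a regular tetrahedron of edge one, then $V(K)\ge V_M$, with equality only for the Meissner bodies.
\end{corollary}

By Jung's theorem $R(K)\le\sqrt{3/8}=0.6123\ldots$, with equality exactly when $K$ contains such a tetrahedron. Our main result proves the conjecture on a neighborhood of this whole class.

\begin{theorem}\label{t:local}
There is $\varepsilon_0>0$ such that every $K\in\mathcal W$ with $R(K)>\sqrt{3/8}-\varepsilon_0$ satisfies $V(K)\ge V_M$, with equality only for the Meissner bodies. In particular, the Meissner bodies are strict local minimizers of volume in $\mathcal W$ for the Hausdorff metric, up to congruence.
\end{theorem}

\begin{theorem}\label{t:global}
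Every $K\in\mathcal W$ satisfies $V(K)>0.415$. If $R(K)\le0.6037$, then $V(K)>V_M$.
\end{theorem}

We do not prove the full conjecture. It remains open for $0.6037<R(K)\le\sqrt{3/8}-\varepsilon_0$, and our $\varepsilon_0$ is not explicit.

The proofs compare area with volume through the flux of a vector field and then apply Blaschke's identity. Hyra used this principle with a radial field about the circumcenter (see \cite{Ji}). Here we use a field attached to an edge, whose flux is exact on the surfaces of both Meissner surgeries. Its divergence is not quite constant. We absorb the resulting error by averaging the diameter constraint over pairs of points. In Theorem~\ref{t:global} we follow Jiang in splitting according to the circumradius, and we use spherical harmonics as Nishioka does.

\section{Preliminaries}

We use the following standard facts; see \cite{MMO,Sch}. Let $h_K$ be the support function of $K$. If $K$ is strictly convex, then $h_K$ is $C^1$ away from the origin, and $p_K(u)=\nabla h_K(u)$ is the point of $K$ with outer normal $u$. If $K$ is an intersection of unit balls, then
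\begin{equation}\label{e:dual}
h_K(u)+h_{\B(K)}(-u)=|u|.
\end{equation}
Every set of diameter at most one lies in a member of $\mathcal W$. Each $K\in\mathcal W$ satisfies $K=\B(K)$ and Blaschke's identity
\begin{equation}\label{e:blaschke}
S(K)=2V(K)+\frac{2\pi}3 .
\end{equation}
If $u$ is an outer unit normal at $p\in\partial K$, then the \emph{opposite point} $q=p-u$ lies in $K$. On $\mathbb S^2$ the function $h_K$ is $C^{1,1}$, and $0\le\nabla^2h_K+h_KI\le I$ almost everywhere. The determinant of this matrix is the density of the surface area measure of $K$.

Let $A_\pm=(\pm a,0,0)$ with $0<a\le\frac12$. Write $p=(x,y,z)$ and $\rho=\sqrt{y^2+z^2}$. The \emph{spindle} of $A_\pm$ is
\[
\Sigma_A=\B(\B(\{A_-,A_+\}))=\{\rho\le\sqrt{1-x^2}-\sqrt{1-a^2}\}.
\]
It lies in every intersection of unit balls that contains $A_\pm$. Put $j(a)=a-\sqrt{1-a^2}\arcsin a$. A sector of $\Sigma_A$ of dihedral angle $\vartheta$ has
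\begin{equation}\label{e:spindle}
\text{curved area }\ 2\vartheta j(a),\qquad\text{volume }\ \vartheta\big(j(a)-a^3/3\big).
\end{equation}

\section{The vector field of an edge}

Put $\alpha=a^2$ and define
\[
Z(p)=\frac{\big((1+\frac\alpha2)x,\,2y,\,2z\big)}{N(p)},\qquad N(p)=\alpha+\frac\alpha2x^2+\rho^2,\qquad \beta(q)=1-\alpha-|q|^2 .
\]
The field $Z$ is tangent to every plane through $A_-$ and $A_+$.

\begin{lemma}\label{l:field}
Let $u$ be a unit vector such that $q=p-u$ satisfies $|q-A_\pm|\le1$. Put $k'=\frac5\alpha-\frac85$ and $k=\frac{15}{16}k'$.
\begin{enumerate}
\item[(i)] We have $\beta(q)\ge2a|q_1|$. If $|x|\le2a$, then $Z(p)\cdot u\ge1$, with equality when $|q-A_+|=|q-A_-|=1$. In particular, equality holds for the outer normal at smooth points of $\partial\Sigma_A$.
\item[(ii)] Outside the interior of $\Sigma_A$ we have $\dv Z\le k'$.
\item[(iii)] Let $d\ge1/\sqrt2$ and $d^2+\alpha\ge\frac34$. On the set $x^2+\rho^2+2d\rho\le\alpha$ we have $\dv Z\ge k$ and $Z(p)\cdot u-1\ge\beta(q)/(2\alpha)$.
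\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality restates $|q-A_\pm|\le1$. Since $2p\cdot u=|p|^2+\alpha+\beta(q)$ and $u_1=x-q_1$,
\begin{equation}\label{e:slack}
Z(p)\cdot u-1=\frac{\beta(q)+(1-\frac\alpha2)xq_1}{N(p)} .
\end{equation}
This gives the rest of (i).

(ii) Put $\xi=x^2/\alpha$, $r=\rho^2/\alpha^2$ and $s=\xi/2+r$. Then $N=\alpha(1+\alpha s)$, and differentiation gives
\[
\alpha\dv Z=\frac{U}{(1+\alpha s)^2},\qquad
U=5+\frac\alpha2+\alpha\Big[\Big(\frac32-\frac\alpha4\Big)\xi+\Big(1+\frac\alpha2\Big)r\Big].
\]
Since $\alpha\le\frac14$ and $4.6s^2-4.2s\ge-0.96$,
\begin{align*}
\frac{(5-1.6\alpha)(1+\alpha s)^2-U}{\alpha}
&=3.5\xi+9r-2.1+\alpha\big[(5-1.6\alpha)s^2-4.2s+0.75\xi+0.5r\big]\\
&\ge3.5\xi+9r-2.1+\alpha(0.75\xi+0.5r-0.96).
\end{align*}
This is positive if $\xi\ge1$. Otherwise put $w=1-\xi$. Outside the interior of the spindle,
\[
r\ge\frac{w^2}{(1+\sqrt{1-\alpha})^2}\ge\frac{w^2}{4-2\alpha}\ge\Big(1+\frac\alpha2\Big)\frac{w^2}4 .
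\]
So the expression is at least $1.4-3.5w+2.25w^2+\alpha(1.25w^2-0.75w-0.21)$. This is affine in $\alpha$. At $\alpha=0$ and at $\alpha=\frac14$ it is a quadratic in $w$ with negative discriminant, hence positive.

(iii) Here $|x|\le a$ and $\rho^2\le(\alpha-x^2)^2/2\le\alpha(\alpha-x^2)/2$. Thus $N\le\alpha(1+\frac\alpha2)$. The numerator in \eqref{e:slack} is at least $\frac12(1+\frac\alpha2)\beta(q)$, which proves the second claim.

Next, $\rho\le\sqrt{d^2+\alpha}-d$, so
\[
\rho^2\le\frac{\rho}{\rho+2d}(\alpha-x^2)\le\frac{\alpha(\alpha-x^2)}{(d+\sqrt{d^2+\alpha})^2}\le0.405\,\alpha(\alpha-x^2).
\]
Hence $(\xi,r)$ lies in the triangle with vertices $(0,0)$, $(1,0)$, $(0,0.405)$. We must show that $U-(4.6875-1.5\alpha)(1+\alpha s)^2\ge0$ there. This function is concave in $(\xi,r)$, and its values at the three vertices are at least
\[
0.3125,\qquad 0.3125-1.344\alpha+0.75\alpha^2,\qquad 0.3125-1.392\alpha+0.648\alpha^2 .
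\]
These are nonincreasing on $[0,\frac14]$ and positive at $\alpha=\frac14$.
\end{proof}

\section{The surgery inequality}\label{s:surgery}

\subsection{The two surgeries}
In the setting of Theorem~\ref{t:surgery}, choose coordinates with
\[
A_\pm=(\pm a,0,0),\qquad B_\pm=(0,\pm b,-d),\qquad 0<a,b\le\tfrac12,\quad d=\sqrt{1-a^2-b^2}.
\]
Define a lens, a wedge and a cone of directions by
\[
\Lambda_A=\B(\{B_-,B_+\}),\qquad W_A=\{d|y|\le bz\},\qquad C=\{u:\ d|u_1|\le au_3,\ d|u_2|\le bu_3\}.
\]
The cone $C$ is spanned by the four vectors $A_\pm-B_\pm$. Exchanging the two pairs of points defines $\Sigma_B,\Lambda_B,W_B$ and replaces $C$ by $-C$. The wedges $W_A$ and $W_B$ are disjoint, and $\Sigma_A\subset K\subset\Lambda_A$.

The lens is given by $x^2+\rho^2+2b|y|+2dz\le a^2$, and $b|y|+dz\ge d\rho$ on $W_A$. So Lemma~\ref{l:field}(iii) applies on $\Lambda_A\cap W_A$. The sets $\Sigma_A$ and $\Lambda_A$ meet $\partial W_A$ in the same two congruent circular segments. The two bounding arcs form a closed curve $\gamma$ through $A_\pm$.

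Let $X$ be any strictly convex body with $\Sigma_A\subset X\subset\Lambda_A$. For a unit vector $u\in\partial C$, the support point of $\Lambda_A$ is one of the points $A_\pm$ or $B_\pm+u$. It lies on $\gamma\subset\Sigma_A$, so it is also $p_X(u)$. Moreover,
\begin{equation}\label{e:patch}
p_X(C\cap\mathbb S^2)=\partial X\cap W_A .
\end{equation}
Indeed, $p_X:\mathbb S^2\to\partial X$ is continuous and onto, with connected fibers. So each of the two components of $\partial X\setminus\gamma$ has a connected preimage, and this preimage misses $\partial C$. The component outside $W_A$ contains $p_X(-e_3)$, so its preimage misses $C$. Since $p_X(e_3)\notin\gamma$, the preimage of the other component contains $e_3$ and therefore lies in $C$.

Now define a function equal to $h_{\Lambda_A}$ on $C$, to $h_{\Sigma_B}$ on $-C$, and to $h_K$ elsewhere. It is $C^1$ away from the origin and piecewise convex along lines, hence convex. By \eqref{e:dual} it is the support function of a body $K^A\in\mathcal W$. By \eqref{e:patch},
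\[
K^A\cap W_A=\Lambda_A\cap W_A,\qquad K^A\cap W_B=\Sigma_B\cap W_B,
\]
and $K^A$ agrees with $K$ outside the wedges. Define $K^B$ symmetrically.

\subsection{Deficits}
Put $F_A=\partial K\cap W_A$ and $S_A=\area(\partial\Lambda_A\cap W_A)$. Define
\[
c_A=V\big((\Lambda_A\setminus K)\cap W_A\big),\qquad s_A=S_A-\area F_A,\qquad \sigma_A=\int_{F_A}(Z\cdot u-1)\,dS\ge0,
\]
where $u$ is the outer normal. Let $c_A^0,s_A^0$ be the values of $c_A,s_A$ when $K$ is replaced by $\Sigma_A$. We use the same notation for $B$.

On the spherical parts of $\partial\Lambda_A$ we have $p-u=B_\pm$, so $Z\cdot u=1$. The divergence theorem therefore gives
\begin{equation}\label{e:flux}
s_A-\sigma_A=\int_{(\Lambda_A\setminus K)\cap W_A}\dv Z,\qquad
s_A^0-s_A+\sigma_A=\int_{(K\setminus\Sigma_A)\cap W_A}\dv Z .
\end{equation}
In particular $s_A\ge0$. Applying \eqref{e:blaschke} to $K$, $K^B$ and $K^A$ gives
\begin{equation}\label{e:mu}
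s_A+s_B-2(c_A+c_B)=s_A^0-2c_A^0=s_B^0-2c_B^0=:\mu .
\end{equation}

\begin{lemma}\label{l:mu}
We have $b^2S_A\le3\mu$ and $a^2S_B\le3\mu$.
\end{lemma}

\begin{proof}
Put $\omega=\arctan(ab/d)$, $\varphi=\arctan(a/d)$ and $\chi=\arctan(b/d)$. The set $C\cap\mathbb S^2$ has area $4\omega$. The normals along the circular edge of $\Lambda_A\cap W_A$ fill a band of area $4b\varphi$. Hence $S_A=4(\omega-b\varphi)$.

The section of $\Lambda_A\cap W_A$ by the plane $y=0$ has area $(1-b^2)\varphi-ad$. On the spherical patch in $y>0$ we have $p\cdot u=1+B_-\cdot u$, and the vector $B_-$ is parallel to the adjacent wall of $W_A$. The other patch is symmetric. The divergence theorem gives
\[
3V(\Lambda_A\cap W_A)=S_A-2b\big((1-b^2)\varphi-ad\big).
\]
Combining this with \eqref{e:spindle} for $\vartheta=2\chi$, we obtain $3\mu=4(\omega-abd-b^3\varphi-a^3\chi)$. Writing the arctangents as integrals,
\begin{align*}
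3\mu&=4a^3b^3\int_0^{1/d}t^2\Big[\frac1{1+a^2t^2}+\frac1{1+b^2t^2}-\frac1{1+a^2b^2t^2}\Big]dt,\\
b^2S_A&=4a^3b^3\int_0^{1/d}t^2\Big[\frac1{1+a^2t^2}-\frac{b^2}{1+a^2b^2t^2}\Big]dt .
\end{align*}
The first bracket exceeds the second by $b^2(1-d^2t^2)/\big((1+b^2t^2)(1+a^2b^2t^2)\big)\ge0$. The other inequality is symmetric.
\end{proof}

The next lemma shows that if both lenses are cut, then the flux must exceed the area by a definite amount.

\begin{lemma}\label{l:two}
We have $\mu(\sigma_A+\sigma_B)\ge\frac{\sqrt3}{12}\,s_As_B$.
\end{lemma}

\begin{proof}
Let $q$ be opposite to a point of $F_A$, and let $\tilde q$ be opposite to a point of $F_B$. Put
\[
\beta=1-a^2-|q|^2,\quad \tilde\beta=1-b^2-|\tilde q+de_3|^2,\quad \zeta=-d-q_3,\quad\tilde\zeta=\tilde q_3 .
\]
Both points lie in $K$, so
\begin{equation}\label{e:two}
0\le1-|q-\tilde q|^2=\beta+\tilde\beta+2q_1\tilde q_1+2q_2\tilde q_2-2\zeta\tilde\zeta .
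\end{equation}
We average this over $F_A\times F_B$ with respect to area. Square brackets denote averages.

The two flat faces of $K\cap W_A$ are mirror images in $y=0$. Hence $\int_{F_A}u_2\,dS=0$, and $[q_2]$ is the average of $y$ over $F_A$. On $\Lambda_A\cap W_A$ we have
\[
|y|\le b\big((1-a^2)^{-1/2}-1\big)\le b\big(2/\sqrt3-1\big).
\]
Since $2b|\tilde q_2|\le\tilde\beta$, it follows that $2[q_2][\tilde q_2]\le(2/\sqrt3-1)[\tilde\beta]$. Symmetrically, $2[q_1][\tilde q_1]\le(2/\sqrt3-1)[\beta]$. So \eqref{e:two} gives $[\beta]+[\tilde\beta]\ge\sqrt3\,[\zeta][\tilde\zeta]$. Multiply by the two areas and use $\area F_A\le S_A$ and $\area F_B\le S_B$:
\begin{equation}\label{e:avg}
S_B\int_{F_A}\beta+S_A\int_{F_B}\tilde\beta\ \ge\ \sqrt3\int_{F_A}\zeta\int_{F_B}\tilde\zeta .
\end{equation}
By Lemma~\ref{l:field}(iii) and Lemma~\ref{l:mu}, the left side is at most $6\mu(\sigma_A+\sigma_B)$.

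For the right side, put $Y=e_3-(d+z)Z$. Since $z\ge0$ and $Z\cdot u\ge1$ on $F_A$,
\[
\zeta=u_3-d-z\ge Y\cdot u+d\,(Z\cdot u-1).
\]
The field $Y$ is tangent to the spherical parts of $\partial\Lambda_A\cap W_A$, where $u_3=z+d$. On $\Lambda_A\cap W_A$ we also have $-\dv Y=(d+z)\dv Z+Z_3\ge d\dv Z$. The divergence theorem and \eqref{e:flux} give
\[
\int_{F_A}\zeta\ge d(s_A-\sigma_A)+d\sigma_A=ds_A .
\]
Likewise $\int_{F_B}\tilde\zeta\ge ds_B$. Since $d^2\ge\frac12$, the lemma follows from \eqref{e:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surgery}]
Assume that $V(K)\le\min\{V(K^A),V(K^B)\}$. We show that $K$ is $K^A$ or $K^B$. If $s_A=0$, then $c_A=0$ by \eqref{e:flux}. Then $h_K=h_{\Lambda_A}$ on $C$, and constant width gives $K=K^A$. Similarly, $s_B=0$ gives $K=K^B$. So suppose that $s_A,s_B>0$.

Let $k_A,k_A'$ and $k_B,k_B'$ be the constants of Lemma~\ref{l:field} for the two edges. Put
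\[
G=V(K)-V(K^B)=c_A^0-c_A-c_B\le0 .
\]
By \eqref{e:mu}, $s_A^0-s_A=s_B+2G$. Hence \eqref{e:flux} gives
\[
G\ge\frac{s_B+2G+\sigma_A}{k_A'}-\frac{s_B-\sigma_B}{k_B}.
\]
Put $\sigma=\sigma_A+\sigma_B$ and $k^*=\max\{k_A',k_B'\}$. Since $k_A'>2$ and $G\le0$, we get the first of the following inequalities, and the second is symmetric:
\[
\frac{\sigma}{k^*s_B}\le\frac1{k_B}-\frac1{k_A'},\qquad \frac{\sigma}{k^*s_A}\le\frac1{k_A}-\frac1{k_B'} .
\]
Both right sides are therefore nonnegative, so $\frac{15}{16}\le k_A/k_B\le\frac{16}{15}$. Add the inequalities and use $s_A+s_B\ge\mu$, which follows from \eqref{e:mu}:
\[
\frac{\mu\sigma}{s_As_B}\le\frac{k^*}{16}\Big(\frac1{k_A}+\frac1{k_B}\Big)\le\frac1{15}\Big(1+\frac{16}{15}\Big)<0.138 .
\]
This contradicts Lemma~\ref{l:two}, because $\sqrt3/12>0.144$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:poly}]
For $K\in\mathcal W$, the conditions $X\subset K$ and $K\subset\B(X)$ are equivalent. A minimizer $K$ exists by Blaschke's selection theorem. Fix a dual pair of edges. The new boundary pieces of $K^A$ are part of $\partial\Sigma_B$ and two spherical patches. Each patch is the convex hull, on a unit sphere, of the edge from $A_-$ to $A_+$. All these pieces lie in $\B(X)$. So $K^A$ contains $X$, and likewise $K^B$ does. By Theorem~\ref{t:surgery}, $K$ equals one of them.

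Thus $K$ contains a union $E$ of one edge from each dual pair, and $K=\B(K)\subset\B(X\cup E)$. Both bodies have constant width one, so they are equal.
\end{proof}

\section{Local minimality}

We first record a formula for differences of volumes. For $K\in\mathcal W$, write $h=h_K$ and $H=\nabla^2h+hI$. Put $P=\det H$ and $Q=\det(I-H)$. Then $Q(u)=P(-u)$ is the density of the surface area measure of $-K$, and $\tr H=1+P-Q$. Use primes for a second body $K'\in\mathcal W$. Since $S(K)=\frac12\int h\tr H$, integration by parts gives
\[
S(K)-S(K')=\frac12\int_{\mathbb S^2}(h-h')(\tr H+\tr H').
\]
The function $h-h'$ is odd, so \eqref{e:blaschke} yields
\begin{equation}\label{e:diff}
V(K)-V(K')=\int_{\mathbb S^2}(h'-h)\,\overline Q,\qquad \overline Q=\tfrac12(Q+Q')\in[0,1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Suppose that the theorem fails. Then there are $K_n\in\mathcal W$, none of them a Meissner body, with $V(K_n)\le V_M$ and $R(K_n)\to\sqrt{3/8}$. After translating and passing to a subsequence, they converge to a body $M$ of maximal circumradius. By Corollary~\ref{c:poly}, $M$ is a Meissner body, and no $K_n$ contains a regular tetrahedron of edge one. We shall insert such a tetrahedron into $K_n$ while lowering the volume.

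Let $T=\{T_1,\dots,T_4\}$ be the vertex set of $M$, with centroid at the origin, and put $u_{ij}=T_i-T_j$. Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$. The twelve vectors $u_{ij}$ are the vertices of a cuboctahedron. Its faces divide $\mathbb S^2$ into eight triangles $\pm\Delta_i$ and six quadrilaterals $C_{jk}$. Here $\Delta_i$ has vertices $u_{ij},u_{ik},u_{il}$, and $C_{jk}$ has vertices $u_{ji},u_{jl},u_{ki},u_{kl}$. Thus $C_{jk}$ is the set $C\cap\mathbb S^2$ of Section~\ref{s:surgery} for $\{A_\pm\}=\{T_j,T_k\}$.

\smallskip\noindent\emph{Step 1: position.}
Consider the map $g\mapsto(h_{gM}(u_{ij})-\frac12)_{i<j}$ from rigid motions to $\R^6$. It is $C^1$ and vanishes at the identity. Its derivative there sends an infinitesimal motion $\xi$ to $(\xi(T_i)\cdot u_{ij})_{i<j}$. Since $\xi(T_i)\cdot u_{ij}=\xi(T_j)\cdot u_{ij}$, an element of the kernel vanishes at every $T_i$ and so is zero. The derivative is therefore invertible. By stability of the Brouwer degree, after applying motions that tend to the identity we may assume
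\begin{equation}\label{e:gauge}
h_{K_n}(u_{ij})=\tfrac12=T_i\cdot u_{ij}\qquad(i\ne j).
\end{equation}
(This is a local form of the theorem of Makeev, Hausel--Makai--Sz\H ucs and Kuperberg on circumscribed rhombic dodecahedra; see \cite{Ku}.)

We now drop the index $n$, and $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$. Put $\varepsilon=\max_i\dist(T_i,K)$, so that $0<\varepsilon\to0$. By \eqref{e:gauge},
\begin{equation}\label{e:cone}
(T_i-p)\cdot u_{ij}\ge0\qquad(p\in K,\ i\neq j).
\end{equation}

\smallskip\noindent\emph{Step 2: the competitor.}
Let $K^\circ=K\cap\B(T)$. The set $T\cup K^\circ$ has diameter one, so it lies in some $K'\in\mathcal W$. By Corollary~\ref{c:poly},
\begin{equation}\label{e:contra}
V(K')\ge V_M\ge V(K).
\end{equation}
For $p\in K$ we have $|p-T_i|\le1+\varepsilon$. Since $0\in K$ and $|T_i|<\frac23$, it follows that $(1-3\varepsilon)K\subset K^\circ$. So $h'\ge h-3\varepsilon$, and constant width gives $|h'-h|\le3\varepsilon$ on $\mathbb S^2$.

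In particular, $K^\circ$ and $K'$ converge to $M$. By weak continuity of surface area measures, $\overline Q\to Q_M$ weakly$^*$ in $L^\infty$. We have $Q_M=1$ on $\Delta_i$ and $Q_M=0$ on $-\Delta_i$. Since $0\le\overline Q\le1$, the convergence on these triangles holds in $L^1$.

\smallskip\noindent\emph{Step 3: the gain on the triangles.}
The function $D_i(u)=T_i\cdot u-h(u)$ is concave and positively homogeneous. It vanishes at the vertices of $\Delta_i$, so it is nonnegative on $\Delta_i$. Each $u_{ij}$ is a normal of $K'$ at $T_i$, so $h'-h=D_i$ on $\Delta_i$. The eight triangles therefore contribute $\sum_i\int_{\Delta_i}D_i+o(\varepsilon)$ to \eqref{e:diff}.

Fix $i$ and a small $\theta\ge0$. Put $w_m=u_{im}+\theta(u_{ij}+u_{ik}+u_{il})$ for $m\ne i$. The three sums $w_j+w_k$ subdivide the cone spanned by the $w_m$ into four cones. Let $\phi_l$ be linear on each of these, equal to $1$ at $w_j+w_k$, and equal to $0$ at the other two sums and at all $w_m$. Extend it by zero. By concavity, on $\Delta_i$,
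\[
D_i\ge\sum_{l\ne i}m_{il}\,\phi_l,\qquad m_{il}:=D_i(w_j+w_k)\ge0 .
\]

We estimate $\int_{\mathbb S^2}\phi_l$ for $\theta=0$. Let $\tau$ be the flat triangle with vertices $u_{ij},u_{ik},u_{il}$, and put $\phi=\sum_l\phi_l$. The triangle has area $\sqrt3/4$ and lies at distance $\sqrt{2/3}$ from the origin. The mean of $\phi$ on it is $\frac38$. The $\phi$-weighted mean of $|x|^2$ is $\frac{11}{16}$ on the middle quarter of $\tau$ and $\frac34$ on each corner quarter. By symmetry and Jensen's inequality,
\[
\int_{\mathbb S^2}\phi_l=\frac13\sqrt{\frac23}\int_\tau\frac{\phi(x)}{|x|^4}\,dx\ge\frac13\cdot\frac{\sqrt2}4\cdot\frac38\cdot\frac{16}9=\frac{\sqrt2}{18}>0.078 .
\]
Fix $\theta>0$, independent of $n$, so small that the integral still exceeds $0.078$. Put $\mathbf m=\sum_{i\ne l}m_{il}$. Then the triangles contribute at least $0.078\,\mathbf m-o(\varepsilon)$.

Let $v^{il}=T_i-p_K(w_j+w_k)$, so that $v^{il}\cdot(w_j+w_k)=m_{il}$. The numbers $v^{il}_m=v^{il}\cdot u_{im}$ are nonnegative by \eqref{e:cone}. Hence
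\begin{equation}\label{e:v}
v^{il}_j+v^{il}_k\le m_{il},\qquad \dist(T_i,K)\le|v^{il}|=O(m_{il}).
\end{equation}
Also $D_i(u)\le\varepsilon|u|$, so $m_{il}=O(\varepsilon)$. Consequently $|v^{il}|=O(\varepsilon)$ and $\varepsilon=O(\mathbf m)$.

\smallskip\noindent\emph{Step 4: the loss on the quadrilaterals.}
For $u\in C_{jk}$, let $\lambda_m(u)$ be the barycentric coordinates of $p_M(u)$ with respect to $T$. By \eqref{e:patch}, $p_M(u)$ lies in $\Lambda_A\cap W_A$. Thus
\[
\lambda_i,\lambda_l\le0\le\lambda_j,\lambda_k,\qquad \lambda_j+\lambda_k=\frac{z+d}d\le\sqrt{3/2},
\]
where $z$ and $d$ refer to the coordinates of Section~\ref{s:surgery}. We claim that, uniformly on compact subsets of the interior of $C_{jk}$,
\begin{equation}\label{e:loss}
h-h'\le(v^{il}_j+v^{li}_j)\lambda_j+(v^{il}_k+v^{li}_k)\lambda_k+o(\varepsilon).
\end{equation}
Let $p=p_K(u)$, which converges uniformly to $p_M(u)$. We may assume that $p\cdot u>T_j\cdot u$ and $p\cdot u>T_k\cdot u$, since otherwise $h(u)\le h'(u)$.

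First we show that $|p-T_k|\le1$ for large $n$. The set $\Lambda_A\cap W_A$ lies in the ball with diameter $T_jT_k$. So the inequality can fail only if $v=T_j-p$ tends to zero. Write $u=t_1u_{ji}+t_2u_{jl}-t_3u_{jk}$, where $t_1,t_2$ are positive and bounded away from zero. From $v\cdot u<0$ and \eqref{e:cone} we get $|v|=O(v\cdot u_{jk})$. But then $|p-T_k|^2=1-2v\cdot u_{jk}+|v|^2\le1$ for small $v$. In the same way, $|p-T_j|\le1$.

Put $e_m=(|p-T_m|-1)_+\le\varepsilon$. The set $K^\circ$ contains points that converge to $T_i$ and to $T_l$. Move $p$ toward the first of them until it is within distance one of $T_i$, and then toward the second until it is within distance one of $T_l$. By convexity the final point lies in $K^\circ\sub K'$. Hence
\[
h(u)-h'(u)\le\dist(p,K^\circ)\le e_i+e_l+o(\varepsilon).
\]
Suppose that $e_i>0$, and put $w=(T_i-p)/|T_i-p|=T_i-p_M(u)+o(1)$. The point $T_i-v^{il}$ lies in $K$, so it is within distance one of $p$. Therefore
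\[
e_i\le v^{il}\cdot w=\sum_{m\ne i}\lambda_mv^{il}_m+o(\varepsilon)\le\lambda_jv^{il}_j+\lambda_kv^{il}_k+o(\varepsilon).
\]
The final bound holds trivially if $e_i=0$. The same argument applies to $e_l$, and \eqref{e:loss} follows.

By symmetry, $\int_{C_{jk}}\lambda_jQ_M=\int_{C_{jk}}\lambda_kQ_M=:I$. The total mass of $Q_M$ on $C_{jk}$ is the area of $\partial M$ in the opposite wedge. There are two cases.
\begin{itemize}
\item If the edge $T_jT_k$ of $M$ is rounded, the opposite surface consists of two spherical patches centered at $T_j$ and $T_k$. So $\lambda_j+\lambda_k=1$ where $Q_M\ne0$, and $2I=4\arctan\frac{\sqrt2}4-2\arctan\frac1{\sqrt2}<0.129$.
\item If it is sharp, the opposite surface is a spindle sector. By \eqref{e:spindle}, $2I\le\sqrt{3/2}\cdot2\arccos(\frac13)\,j(\frac12)<0.141$.
\end{itemize}
So $I<0.071$. Since $|h-h'|\le3\varepsilon$, a neighborhood of $\partial C_{jk}$ of area $\eta$ contributes at most $3\eta\varepsilon$, and $\eta$ is arbitrary. Thus \eqref{e:v}, \eqref{e:loss} and weak$^*$ convergence give
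\[
\int_{C_{jk}}(h-h')\,\overline Q\le0.071\,(m_{il}+m_{li})+o(\varepsilon).
\]

Summing over the triangles and quadrilaterals in \eqref{e:diff}, we obtain
\[
V(K)-V(K')\ge0.007\,\mathbf m-o(\varepsilon).
\]
Since $\varepsilon=O(\mathbf m)$, this is positive for large $n$, which contradicts \eqref{e:contra}. The last assertion of the theorem follows from the continuity of $R$.
\end{proof}

\section{The universal bound}

We first show that small volume forces large circumradius.

\begin{lemma}\label{l:R}
Let $K\in\mathcal W$, and define $E$ by $V(K)=\frac\pi6(1-3E)$. Then
\[
4R(K)^2\,(4-2E)\ \ge\ 4+22E+\frac{16E^2}{1-E}+\frac{39E-1}{14}.
\]
\end{lemma}

\begin{proof}
Put the circumcenter at the origin and write $2h_K=1+f$ on $\mathbb S^2$, so that $f$ is odd. Averaging over rotations near the identity preserves the width and the enclosing ball, so we may assume that $f$ is smooth. Let $\langle\cdot\rangle$ denote the mean over $\mathbb S^2$, and put
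\[
A=\nabla^2f+fI,\quad \tau=\tr A,\quad\delta=\det A,\quad\sigma=f^2+|\nabla f|^2,\quad J=\det(I+A)=1+\tau+\delta .
\]
Then $-I\le A\le I$, the function $\tau$ is odd, and $\delta$ and $\sigma$ are even. Integration by parts gives $\langle f\tau\rangle=2\langle\delta\rangle$. Since $S(K)=\pi\langle J\rangle$, \eqref{e:blaschke} gives
\[
\langle\delta\rangle=-E,\qquad\langle J\rangle=1-E,\qquad\langle fJ\rangle=\langle f\tau\rangle=-2E .
\]
We have $\nabla\sigma=2A\nabla f$, and $\cof A$ is divergence free. Hence
\[
\dv\big(\sigma\,(\cof A)\nabla f\big)=(4\sigma-2f^2)\delta-f\sigma\tau .
\]
Also $\langle4\sigma-2f^2+4f\tau\rangle=10\langle f^2\rangle$. Together with parity, these identities give
\[
\big\langle(4\sigma+4f-f\sigma-2f^2)J\big\rangle=10\langle f^2\rangle .
\]
The factor in parentheses equals $(4-f)t+13f-4-4f^2$, where $t=\sigma+1-2f=4|p_K(-u)|^2\le4R^2$. Therefore
\[
4R^2(4-2E)\ge4+22E+4\langle f^2J\rangle+10\langle f^2\rangle .
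\]

By the Cauchy--Schwarz inequality, $\langle f^2J\rangle\ge4E^2/(1-E)$. On odd functions, the operator $f\mapsto-\tau$ has eigenvalues $0,10,28,54,\dots$, none of which lies strictly between $10$ and $28$. Hence $\langle\tau^2\rangle+38\langle f\tau\rangle+280\langle f^2\rangle\ge0$. Since $\tau^2\le2+2\delta$, this gives $10\langle f^2\rangle\ge(39E-1)/14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
The lower bound for $R$ in Lemma~\ref{l:R} increases with $E$. If $V(K)\le V_M$, then $E>0.06604$, which gives $R>0.6037$. This is the second assertion.

Now suppose that $V(K)\le0.415$. Then $E>0.06913$, which gives $4R^2>1.4822$. We derive a contradiction by bounding $\Psi=20V-S$ from below.

\smallskip\noindent\emph{Step 1: an inscribed tetrahedron.}
For $a_1,\dots,a_4\in K$, put $x_{ij}=1-|a_i-a_j|^2\ge0$ for $i\ne j$, and $D=\sum_{i<j}x_{ij}$. We use an estimate of Jiang \cite{Ji}. Take points of $K$ on the circumsphere such that the center is a convex combination $\sum\lambda_ia_i$, with $\lambda_1\le\dots\le\lambda_4$. With $D'=\min\{D,1\}$,
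\[
R^2=\sum_{i<j}\lambda_i\lambda_j(1-x_{ij})\le\frac{1-\sum\lambda_i^2}2-D'\lambda_1\lambda_2\le\frac38-\frac{D'}{8(2+D')} .
\]
Hence $D<0.074$. Now choose $a_1,\dots,a_4\in K$ so as to minimize $D$. Put $X_i=\sum_{m\ne i}x_{im}$ and $Y_i=D-X_i$, so that $\sum X_i=\sum Y_i=2D$. Minimality gives
\begin{equation}\label{e:max}
\sum_{m\ne i}|q-a_m|^2\le3-X_i\qquad(q\in K).
\end{equation}

Let $c_i$ be the point at distance one from the three $a_m$, $m\ne i$, on the same side of their plane as $a_i$. Write $v=c_i-a_i=\sum t_ma_m$ with $\sum t_m=0$ and $t_i>-1$. Then
\[
|v|^2\ge\frac{1-D}2\sum t_m^2\ge\frac23(1-D)\max t_m^2,\qquad (2+t_i)|v|^2=-\sum_{m\ne i}t_mx_{im}.
\]
The last identity comes from $2v\cdot(a_m-a_i)=|v|^2-x_{im}$. It follows that $|v|<0.095$.

The ball polyhedron $\B(\{a_1,\dots,a_4\})$ thus has the four vertices $c_i$. Its edge $c_ic_l$ is an arc of radius $\sqrt{3+x_{jk}}/2$ about the line $a_ja_k$. Let $\vartheta_{jk}$ be the angle of this arc. From $|c_i-c_l|^2=1+x_{il}-2(c_i-a_i)\cdot(c_l-a_l)$ we get
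\begin{equation}\label{e:angle}
1.2<\vartheta_{jk}<1.3 .
\end{equation}

Let $L=\B(\B(\{a_1,\dots,a_4\}))\subset K$. By \eqref{e:dual}, $\partial L$ consists of four geodesic triangles on the unit spheres about the $c_i$, and six spindle sectors of angles $\vartheta_{jk}$. Let $\Omega_i$ be the areas of the triangles.

\smallskip\noindent\emph{Step 2: comparison of $K$ with $L$.} We show that
\begin{equation}\label{e:KL}
\Psi(K)\ge\Psi(L)+1.2\sum_iX_i\Omega_i .
\end{equation}
Divide $K\setminus L$ into regions according to the nearest point of $L$. Moving from $a_i$ along an outer normal of $L$ increases its distances to the other three vertices. So by \eqref{e:max} there are no regions over the vertices.

Over a spindle sector, use the field $Z$ of the corresponding edge. We have $\alpha\ge0.926/4$, so $\dv Z\le20$ by Lemma~\ref{l:field}(ii). By part (i), $Z\cdot u\ge1$ on $\partial K$, with equality on the spindle. The field is tangent to the two flat walls. So this region contributes a nonnegative amount to $\Psi(K)-\Psi(L)$.

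Over the $i$th triangle, take $c_i$ as origin and let $g$ be the centroid of the three $a_m$, $m\neq i$. Then $|g|^2=\frac23+\frac19Y_i<(\frac56)^2$. Use the field $Z'=7.2(p-g)$. Its divergence is $21.6$, and its outward flux through the three flat walls is nonnegative. Inequality \eqref{e:max} says that $|q-g|^2\le|g|^2-X_i/3$ on $K$. Apply this to $q=p-u$, where $p=rn\in\partial K$ and $|n|=1$. We obtain
\[
Z'\cdot u\ge1+\Phi_n(r)+1.2X_i,\qquad \Phi_n(r):=3.6\,(r^2+1-2r\,n\cdot g)-1 .
\]
On $\partial L$ we have $Z'\cdot n=1+\Phi_n(1)$. For $r\ge1$ the function $\Phi_n$ is positive, and
\[
(r^2\Phi_n)'\ge r^2(14.4r+5.2/r-18)\ge1.6r^2 .
\]
Moreover, $dS\ge r^2dn$ on $\partial K$. Let $V_i$ be the volume of the region, and let $S_i$ be the area of its boundary on $\partial K$. The divergence theorem gives
\[
21.6V_i\ge S_i-\Omega_i+1.6V_i+1.2X_i\Omega_i .
\]
This proves \eqref{e:KL}.

\smallskip\noindent\emph{Step 3: the value of $\Psi(L)$.}
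Let $\Delta$ be six times the volume of the tetrahedron $a_1a_2a_3a_4$. Let $\Delta^{(i)}$ be the same quantity with $a_i$ replaced by $c_i$. By \eqref{e:spindle},
\[
\Psi(L)=\frac{10}3\Delta+\sum_i\Big(\frac{17}3\Omega_i-\frac{10}3\Delta^{(i)}\Big)+\sum_{j<k}\vartheta_{jk}\,\psi\big(\tfrac12|a_j-a_k|\big),\qquad \psi(a)=18j(a)-\frac{20}3a^3 .
\]
As in \cite{Ji}, the Gram determinant $\Delta^2$ is log-concave in the $x_{ij}$. For fixed $D$ it is therefore smallest when a single $x_{ij}$ equals $D$. Hence, for $D\le0.074$,
\[
\Delta\ge\tfrac12\sqrt{(1-D)(2+D)}\ge0.7071-0.192D .
\]
In the same way, $\Delta^{(i)}\ge0.7071-0.192Y_i$.

The solid angle formula gives $\tan(\Omega_i/2)=2\Delta^{(i)}/(5+Y_i)$. For fixed $Y_i$, both $\Omega_i$ and $\frac{17}3\Omega_i-\frac{10}3\Delta^{(i)}$ increase with $\Delta^{(i)}\in[0,1]$. At the lower bound for $\Delta^{(i)}$, the tangent is at least $0.28284-0.1334Y_i>0.2729$. Therefore
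\[
\Omega_i\ge0.55128-0.249Y_i>0.5328,\qquad \frac{17}3\Omega_i-\frac{10}3\Delta^{(i)}\ge0.76692-0.771Y_i .
\]

Finally, $\psi(\frac12)>0.00456$. On $[0.4,0.5]$ we have
\[
\frac{d\psi}{d(a^2)}=\frac{9\arcsin a}{\sqrt{1-a^2}}-10a<0.4416 .
\]
So $\psi(\frac12|a_j-a_k|)\ge0.00456-0.1104x_{jk}$. By \eqref{e:angle}, the last sum in $\Psi(L)$ is at least $0.0328-0.144D$.

Inserting these estimates in \eqref{e:KL} gives
\[
\Psi(K)\ge(2.357+3.06768+0.0328)-(0.64+1.542+0.144-1.278)D>5.379 .
\]
But \eqref{e:blaschke} gives $\Psi(K)=18V(K)-\frac{2\pi}3<5.376$. This contradiction completes the proof.
\end{proof}

\end{document}
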